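\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\average}{-\!\!\!\!\!\!\int}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\reals}{{\bf R}}
\providecommand{\qed}{\vrule height 6pt depth 0pt width 3pt}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep
{\it #1. }]}{\hfill\qed\goodbreak\end{trivlist}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\title{The Green function for the mixed problem in two dimensions
by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Taylor, Kim, and Brown on
the Green function for an elliptic system with bounded measurable
coefficients and mixed boundary conditions in a planar Lipschitz domain.
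We write the Dirac mass as a sum of atoms supported on dyadic annuli and
solve for each atom with the Lax-Milgram theorem. Hole-filling shows that
the energy of each solution is concentrated at the scale of its atom.
Summing gives the Green function, together with one inequality for its
mean oscillation that contains the $BMO$, logarithmic, H\"older, and
boundary estimates.
\end{abstract}

\section{Introduction}\label{Introduction}

Let $\Omega\subset\reals^2$ be a bounded Lipschitz domain whose boundary
is divided into disjoint sets $D$ and $N$, and let $L$ be an elliptic
system in divergence form with bounded measurable coefficients. This
paper concerns the mixed problem
\begin{equation}\label{MP}
\left\{\begin{array}{ll}
Lu=f \qquad&\mbox{in }\Omega\\
u=0 &\mbox{on }D\\
\frac{\partial u}{\partial\nu}=f_N &\mbox{on }N,
\end{array}\right.
\end{equation}
where $\partial u/\partial\nu$ denotes the co-normal derivative. Taylor,
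Kim, and Brown \cite[Theorem 4.1]{TKB} proved that if $D$ is non-empty
and satisfies a corkscrew condition, then (\ref{MP}) has a Green function
which belongs to a space $BMO_D(\Omega)$ and obeys
\begin{align*}
|G(x,y)|&\le C(1+\log(d/|x-y|)),\\
|G(x,y)-G(x,z)|&\le C\,(|y-z|/|x-y|)^\gamma,
   &&|y-z|<\tfrac12|x-y|,\\
|G(x,y)|&\le C\,(\dist(y,D)/|x-y|)^\gamma,
   &&\dist(y,D)<\tfrac12|x-y|.
\end{align*}
Here $d$ is the diameter of $\Omega$. Our aim is a short proof of their
full theorem, which also includes a gradient estimate, a symmetry
relation, and a representation formula.

The idea is the following. The Dirac mass at $x$ is a telescoping sum of
bounded functions $a_k$, with $a_k$ supported where $|y-x|$ is comparable
to $2^{-k}d$. In two dimensions, the solutions $w_k$ with data $a_k$ have
uniformly bounded energy. Since $a_k$ vanishes near $x$, the energy of
$w_k$ decays geometrically on smaller scales, and by duality it also
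decays on larger scales. Hence $\sum w_k$ converges and has bounded energy
on each dyadic annulus about $x$. This leads to the single inequality
(\ref{Master}), from which we read off the $BMO$ estimate and the three
estimates above.

Several constructions of Green functions for systems in the plane are
known. For the Dirichlet problem, Dolzmann and M\"uller \cite{DM} write the
Dirac mass as the divergence of a field in weak $L^2$ and apply $L^p$
theory, while Dong and Kim \cite{DK} integrate the heat kernel in time.
For the mixed problem, Taylor, Kim, and Brown obtain $\nabla u\in
L^{2+\epsilon}$ from Gehring's lemma, deduce that solutions with atomic
data are bounded, and pass to a weak-$*$ limit in the dual of a Hardy
space. Ott, Kim, and Brown \cite{OKB} treat the Stokes system by means of
Lorentz-Sobolev spaces. More recently, Choi and Kim \cite{CK} and Choi and
Yang \cite{CY} gave a construction for the Stokes system which is also
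intended for elliptic systems. It rests on solvability in $W^{1,q}$ for
$q$ near $2$, again obtained from Gehring's lemma.

The argument below uses the Lax-Milgram theorem and the classical
Poincar\'e, Sobolev, and trace inequalities. It needs no higher
integrability, interpolation, heat kernel, Hardy space, or weak
compactness. It also needs no regularity theory for the inhomogeneous
problem, since the continuity of solutions comes out of the construction.
We do not obtain the weak $L^2$ bound for $\nabla G$ found in
\cite{DM,CK,CY}, which is not part of the theorem of \cite{TKB}.

The individual devices are not new. The decay of energy on small discs is
due to Morrey \cite{Morrey}, and we prove it by the hole-filling method of
Widman \cite{Widman}. Approximating the Dirac mass by averages is the
method of Gr\"uter and Widman \cite{GW}, and estimating the approximations
by duality is familiar from Hofmann and Kim \cite{HK} and from \cite{CK}.
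The use of atoms as data, and the convention (\ref{Avg}) for averages near
$D$, come from \cite{TKB}. Ros\'en \cite{Rosen} obtained the bound on
dyadic annuli for a class of fundamental solutions in the whole space by
functional calculus. The passage from mean oscillation to pointwise bounds
is that of Campanato \cite{Campanato}. Our contribution is to estimate the
differences of successive approximations, with data placed on annuli, so
that the decay of energy is the only regularity result required.

Section \ref{Prelim} contains the definitions and the facts we need about
Sobolev functions. Section \ref{Estimates} gives two energy estimates. The
main result, Theorem \ref{GreenTheorem}, is stated and proved in section
\ref{Green}. It includes the Dirichlet problem $D=\partial\Omega$. We do
not discuss the Neumann problem or the whole plane, which are the subject
of separate theorems in \cite{TKB}.

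\section{Preliminaries and the weak mixed problem}\label{Prelim}

Fix $M\ge1$ and $r_0>0$. A bounded, connected, open set
$\Omega\subset\reals^2$ is a {\em Lipschitz domain} if each point of
$\partial\Omega$ is the origin of an orthonormal coordinate system in which
$$
\Omega\cap B_{r_0}(0)=\{y:y_2>\psi(y_1)\}\cap B_{r_0}(0),
$$
where $\psi(0)=0$ and $\psi$ has Lipschitz constant at most $M$. We write
$d$ for the diameter of $\Omega$, so that $r_0\le d$, and $\sigma$ for arc
length. We put $\Omega_r(x)=\Omega\cap B_r(x)$. Functions take values in
$\reals^m$ unless they are weights or cutoffs, and repeated indices are
summed. Unless we say otherwise, constants $C$ may depend on $M$, $m$,
$r_0$, $\Omega$, and any exponents present. The interior cone property of
Lipschitz domains gives
\begin{equation}\label{Volume}
|\Omega_r(x)|\ge C^{-1}r^2,\qquad x\in\bar\Omega,\quad 0<r\le d.
\end{equation}

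Let $D\subset\partial\Omega$ be non-empty and relatively open, and let
$N=\partial\Omega\setminus D$. The {\em corkscrew condition} asks that for
each $w$ in the relative boundary $\partial D$ and each $r\in(0,r_0)$
there be a point $w_r\in D$ with $|w-w_r|\le r$ and $\dist(w_r,N)\ge r/M$.
We use it only through the consequence
\begin{equation}\label{Thick}
\sigma(D\cap B_r(z))\ge c_0r,\qquad z\in\bar D,\quad 0<r\le r_0,
\end{equation}
with $c_0=c_0(M)>0$. To see this, take an arc of $\partial\Omega$ through
$z$ which lies in $B_{r/2}(z)$ and has length at least $r/(1+M)$. Either
the arc lies in $D$, or it contains a point $w\in\partial D$, and then
$\partial\Omega\cap B_{r/(4M)}(w_{r/4})\subset D\cap B_r(z)$.

We recall the classical inequalities for a Lipschitz domain
$E\subset\reals^2$; see Ne\v cas \cite{Necas}. If $1\le q<2$, then
$W^{1,q}(E)$ embeds in $L^{2q/(2-q)}(E)$ and the trace maps it boundedly
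into $L^{q/(2-q)}(\partial E)$. If $1\le p\le2$ and $u_E$ is the mean of
$u$ over $E$, then
\begin{equation}\label{Classical}
\|u-u_E\|_{L^p(E)}+\|u-u_E\|_{L^p(\partial E)}
\le C(E,p)\|\nabla u\|_{L^p(E)}.
\end{equation}
When the trace of $u$ vanishes on a set of length at least $\delta$, the
second term controls $|u_E|$. We may then replace $u_E$ by $0$, with a
constant that also depends on $\delta$. In particular, by (\ref{Thick}),
\begin{equation}\label{Global}
\|u\|_{L^p(\Omega)}\le C\|\nabla u\|_{L^p(\Omega)}
\qquad\mbox{if $u$ has zero trace on $D$.}
\end{equation}

Let $V$ be the closure, in the norm $\|\nabla u\|_{L^2(\Omega)}$, of the
smooth functions on $\bar\Omega$ that vanish near $D$. By (\ref{Global}),
$V$ is a closed subspace of $W^{1,2}(\Omega)$. Its elements have zero trace
on $D$, and it is stable under multiplication by smooth functions. The
operator $(Lu)^\alpha=\partial_i(a^{ij}_{\alpha\beta}\partial_ju^\beta)$
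has real measurable coefficients and is defined through the form
$$
A(u,\phi)=\int_\Omega a^{ij}_{\alpha\beta}\,\partial_ju^\beta\,
\partial_i\phi^\alpha\,dy .
$$
Our only assumptions on $L$ are
\begin{equation}\label{Hyp}
|a^{ij}_{\alpha\beta}|\le M,\qquad
A(u,u)\ge M^{-1}\int_\Omega|\nabla u|^2\,dy\quad\mbox{for }u\in V.
\end{equation}
The additional local ellipticity condition of \cite{TKB} is not needed.
The adjoint $L^*$ has the form $A^*(u,\phi)=A(\phi,u)$ and also satisfies
(\ref{Hyp}). For $f\in L^p(\Omega)$ and $f_N\in L^p(N)$ with $p>1$, the
{\em weak solution} of (\ref{MP}) is the function $u\in V$ with
\begin{equation}\label{WMP}
A(u,\phi)=-\int_\Omega f\cdot\phi\,dy+\int_Nf_N\cdot\phi\,d\sigma,
\qquad\phi\in V.
\end{equation}
It exists and is unique by the embeddings above and the Lax-Milgram
theorem.

For $x\in\bar\Omega$ and $0<r\le d$ we set
\begin{equation}\label{Avg}
\bar u_{x,r}=\left\{\begin{array}{ll}
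0&\mbox{if }\dist(x,D)\le r\\
\displaystyle\average_{\Omega_r(x)}u\,dy\quad&\mbox{if }\dist(x,D)>r,
\end{array}\right.
\end{equation}
where the barred integral is the mean value. The space $BMO_D(\Omega)$
consists of the integrable functions for which
$$
\|u\|_{*,D}=\sup_{x\in\bar\Omega,\ 0<r\le d}\
\average_{\Omega_r(x)}|u-\bar u_{x,r}|\,dy<\infty .
$$
The norm in \cite{TKB} is defined with discs and with coordinate
rectangles intersected with $\Omega$, and the mean is replaced by $0$ on
those that touch $D$. Each such set lies in some $\Omega_r(x)$ of
comparable area, and $\dist(x,D)\le r$ if the set touches $D$. So that
norm is at most $C\|u\|_{*,D}$.

The next proposition holds all the geometry that we need.

\begin{proposition}\label{Geometry}
There are constants $K\ge2$ and $C$, depending only on $M$, such that the
following holds for $x\in\bar\Omega$ and $0<r\le r_0/K$.

a) If $u\in W^{1,1}(\Omega)$ has zero trace on $D$, then
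$$
\int_{\Omega_r(x)}|u-\bar u_{x,r}|\,dy\le Cr\int_{\Omega_{Kr}(x)}|\nabla u|\,dy .
$$

b) Let $S=\Omega_{Kr}(x)\setminus\Omega_r(x)$. For each $u\in V$ there is
$v\in V$ such that $\nabla v=\nabla u$ in $\Omega_r(x)$, $v=0$ outside
$\Omega_{Kr}(x)$, and $\|\nabla v\|_{L^2(S)}\le C\|\nabla u\|_{L^2(S)}$.
\end{proposition}

\begin{proof}
In b) we take $v=\eta(u-c)$, where $c$ is a constant vector and $\eta$ is
smooth with $0\le\eta\le1$ and $|\nabla\eta|\le C/r$. If
$\dist(x,\partial\Omega)>2r$, let $\eta$ be $1$ on $B_r(x)$ and supported
in $B_{2r}(x)$, and let $c$ be the mean of $u$ on $B_{2r}(x)\setminus
B_r(x)$. Then a) and b) follow from (\ref{Classical}) for a disc and an
annulus.

Otherwise, use the coordinates at a boundary point within $2r$ of $x$, so
that $B_r(x)\subset B_{3r}(0)$. The map $\Phi(t)=(t_1,t_2+\psi(t_1))$
fixes $0$ and preserves area, and $\Phi$ and $\Phi^{-1}$ have Lipschitz
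constant at most $\Lambda=1+M$. Put
$$
\rho=4\Lambda^2r,\qquad b=1+(2\Lambda+1)/c_0,\qquad K=4\Lambda^4b+2,
$$
$$
U=\Phi(\{t_2>0,\ |t|<\Lambda b\rho\}),\qquad
W=\Phi(\{t_2>0,\ 3\Lambda r<|t|<\Lambda b\rho\}).
$$
Since $|t|/\Lambda\le|\Phi(t)|\le\Lambda|t|$, we have
$$
\Omega_r(x)\subset U\subset\Omega_{Kr}(x),\qquad
\Omega\cap\{3\Lambda^2r<|y|<b\rho\}\subset W\subset S .
$$
After a dilation, $\Phi^{-1}(U)$ and $\Phi^{-1}(W)$ are a half-disc and a
half-annulus which depend only on $M$. So (\ref{Classical}) and a change of
variables give, for $E=U$ or $W$, $p=1$ or $2$, and $c=u_E$,
\begin{equation}\label{Model}
\|u-c\|_{L^p(E)}\le Cr\|\nabla u\|_{L^p(E)} .
\end{equation}

If $\bar D$ meets $B_\rho(0)$, then (\ref{Model}) also holds with $c=0$.
Indeed, (\ref{Thick}) with radius $(b-1)\rho$ gives $\sigma(D\cap
B_{b\rho}(0))\ge(2\Lambda+1)\rho$, whereas $\sigma(\partial\Omega\cap\bar
B_\rho(0))\le2\Lambda\rho$. Thus $D\cap\{\rho<|y|<b\rho\}$ has length at
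least $\rho$, and this set lies in both $\partial U$ and $\partial W$.

If $\dist(x,D)\le r$, then $\bar D$ meets $B_\rho(0)$ and a) follows from
(\ref{Model}) with $E=U$ and $c=0$. If not, we use $c=u_U$ and the
inequality $\int_{\Omega_r(x)}|u-\bar u_{x,r}|\le2\int_{\Omega_r(x)}|u-c|$.
For b), let $\eta$ be $1$ on $B_{3\Lambda^2r}(0)$ and compactly supported
in $B_\rho(0)$. Take $c=0$ if $\bar D$ meets $B_\rho(0)$, and $c=u_W$
otherwise. In both cases $\eta c\in V$, and hence $v\in V$. Since
$\nabla\eta=0$ in $\Omega\setminus W$, the bound for $\nabla v$ follows
from (\ref{Model}) with $E=W$.
\end{proof}

Let $\kappa=Kd/r_0$. If $u\in W^{1,1}(\Omega)$ has zero trace on $D$, then
\begin{equation}\label{Poincare}
\average_{\Omega_r(x)}|u-\bar u_{x,r}|\,dy\le
\frac Cr\int_{\Omega_{\kappa r}(x)}|\nabla u|\,dy,
\qquad x\in\bar\Omega,\quad0<r\le d.
\end{equation}
For $r\le r_0/K$ this is part a) combined with (\ref{Volume}). For larger
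$r$ we have $\Omega_{\kappa r}(x)=\Omega$, and it follows from
(\ref{Global}).

\section{Energy estimates for solutions of the mixed problem}
\label{Estimates}

We say that $u\in V$ {\em solves $Lu=0$ in $\Omega_R(x)$} if $A(u,\phi)=0$
for all $\phi\in V$ that vanish outside $\Omega_R(x)$. This includes the
homogeneous boundary conditions on $\partial\Omega\cap B_R(x)$. We use the
same language for $L^*$.

\begin{proposition}\label{DecayProp}
There is $\gamma=\gamma(M,m)>0$ such that if $x\in\bar\Omega$, $0<R\le d$,
and $u\in V$ solves $Lu=0$ or $L^*u=0$ in $\Omega_R(x)$, then
\begin{equation}\label{Decay}
\|\nabla u\|_{L^2(\Omega_r(x))}\le C(r/R)^\gamma
\|\nabla u\|_{L^2(\Omega_R(x))},\qquad0<r\le R .
\end{equation}
\end{proposition}

\begin{proof}
It is enough to consider $L$. Let $e(r)=\int_{\Omega_r(x)}|\nabla u|^2\,dy$
and $R'=\min(R,r_0)$. For $Kr\le R'$, take $v$ and $S$ from Proposition
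\ref{Geometry} b). We have $A(u,v)=0$, and the integrand of $A(v-u,v)$
vanishes outside $S$. Hence, with $C_0=C_0(M,m)$,
$$
e(r)\le MA(v,v)=MA(v-u,v)\le C_0\int_S|\nabla u|^2\,dy=C_0(e(Kr)-e(r)).
$$
Thus $e(r)\le\theta e(Kr)$ with $\theta=C_0/(1+C_0)<1$. Define $\gamma$ by
$K^{-2\gamma}=\theta$. Iteration gives $e(r)\le\theta^{-1}(r/R')^{2\gamma}
e(R)$ for $r\le R'$, and this is trivial for $R'<r\le R$. Finally,
$R/R'\le d/r_0$.
\end{proof}

If the norm on the right of (\ref{Decay}) is taken over all of $\Omega$,
the inequality plainly holds for every $r>0$. We use it in this form to
show that a solution with data on an annulus has little energy at any
other scale.

\begin{corollary}\label{AtomCor}
Let $x\in\bar\Omega$ and $0<\rho\le d$. Suppose that $|a|\le\rho^{-2}$,
that $a=0$ outside $\Omega_\rho(x)\setminus\Omega_{\rho/4}(x)$, and that
either $\int_\Omega a\,dy=0$ or $\rho=d$. Let $w\in V$ satisfy
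$A(\phi,w)=-\int_\Omega a\cdot\phi\,dy$ for all $\phi\in V$. Then
$\|\nabla w\|_{L^2(\Omega)}\le C$, and for all $r>0$,
\begin{equation}\label{TwoSided}
\|\nabla w\|_{L^2(\Omega_r(x))}\le C(r/\rho)^\gamma,\qquad
\|\nabla w\|_{L^2(\Omega\setminus\Omega_r(x))}\le C(\rho/r)^\gamma .
\end{equation}
\end{corollary}

\begin{proof}
Let $\phi\in V$. Either $a$ has mean zero or $\bar\phi_{x,\rho}=0$. So
(\ref{Poincare}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{Atom}
|A(\phi,w)|=\left|\int_\Omega a\cdot(\phi-\bar\phi_{x,\rho})\,dy\right|
\le C\|\nabla\phi\|_{L^2(\Omega_{\kappa\rho}(x))}.
\end{equation}
The choice $\phi=w$ yields $\|\nabla w\|_{L^2(\Omega)}\le C$. As $w$ solves
$L^*w=0$ in $\Omega_{\rho/4}(x)$, the first estimate in (\ref{TwoSided})
follows from (\ref{Decay}).

For the second we may assume $r\le d$. Call its left side $J$, and let
$u\in V$ solve
$$
A(u,\phi)=\int_{\Omega\setminus\Omega_r(x)}\nabla w\cdot\nabla\phi\,dy,
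\qquad\phi\in V.
$$
Then $\|\nabla u\|_{L^2(\Omega)}\le MJ$, and $u$ solves $Lu=0$ in
$\Omega_r(x)$. By (\ref{Atom}) and (\ref{Decay}),
$$
J^2=A(u,w)\le C\|\nabla u\|_{L^2(\Omega_{\kappa\rho}(x))}
\le C(\rho/r)^\gamma J .
$$
\end{proof}

\section{Construction of the Green function for the mixed problem}
\label{Green}

As in \cite{TKB}, an $m\times m$ matrix $G(x,\cdot)\in L^1(\Omega)$ is a
{\em Green function with pole at $x$} if
$u^\alpha(x)=\int_\Omega G^{\alpha\beta}(x,y)f^\beta(y)\,dy$ whenever $u$
solves (\ref{WMP}) with $f\in C(\bar\Omega)$ and $f_N=0$. The value $u(x)$
refers to the continuous representative of $u$, which we will show exists.

\begin{theorem}\label{GreenTheorem}
Suppose that $\Omega$ is a Lipschitz domain in the plane, that
$D\subset\partial\Omega$ is non-empty, relatively open, and satisfies the
corkscrew condition, and that $L$ satisfies (\ref{Hyp}). For each
$x\in\bar\Omega$ there is exactly one Green function with pole at $x$.
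With $\gamma$ as in Proposition \ref{DecayProp}, and for
$y,z\in\bar\Omega\setminus\{x\}$, we have
\begin{align}
&\|G(x,\cdot)\|_{*,D}\le C,\label{BMO}\\
&\nabla_yG(x,\cdot)\in L^2(\Omega\setminus\Omega_r(x)),&&r>0,\label{Grad}\\
&|G(x,y)|\le C(1+\log(d/|x-y|)),\label{Log}\\
&|G(x,y)-G(x,z)|\le C\frac{|y-z|^\gamma}{|x-y|^\gamma},
   &&|y-z|<\tfrac12|x-y|,\label{Holder}\\
&|G(x,y)|\le C\frac{\dist(y,D)^\gamma}{|x-y|^\gamma}.\label{Boundary}
\end{align}
The Green function $\tilde G$ for $L^*$ is related to $G$ by
\begin{equation}\label{Symmetry}
G^{\alpha\beta}(x,y)=\tilde G^{\beta\alpha}(y,x),\qquad x\ne y .
\end{equation}
If $p>1$, $f\in L^p(\Omega)$, and $f_N\in L^p(N)$, then the solution of
(\ref{WMP}) is continuous on $\bar\Omega$, and for every $x\in\bar\Omega$,
\begin{equation}\label{Rep}
u^\alpha(x)=\int_\Omega G^{\alpha\beta}(x,y)f^\beta(y)\,dy
-\int_NG^{\alpha\beta}(x,y)f_N^\beta(y)\,d\sigma .
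\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is clear, because an integrable function is determined by its
integrals against continuous functions.

{\em The construction.} Fix $x\in\bar\Omega$ and
$\alpha\in\{1,\dots,m\}$, and let $\rho_k=2^{-k}d$. For $k\ge1$, let
$h_{x,k}$ be the characteristic function of
$\Omega_{\rho_k}(x)\setminus\Omega_{\rho_{k+1}}(x)$ divided by the area of
this set, and let $h_{x,0}=0$. Since $\Omega$ is connected and has diameter
$d\ge2\rho_k$, it contains a point $z$ with $|z-x|=3\rho_k/4$. The set
above contains $\Omega_{\rho_k/4}(z)$, so $h_{x,k}\le C\rho_k^{-2}$ by
(\ref{Volume}). Define $g_k\in V$ by
\begin{equation}\label{Approx}
A(\phi,g_k)=-\int_\Omega h_{x,k}\,\phi^\alpha\,dy,\qquad\phi\in V,
\end{equation}
and put $w_k=g_{k+1}-g_k$, so that $g_n=w_0+\dots+w_{n-1}$. The data for
$w_k$ is $(h_{x,k+1}-h_{x,k})e_\alpha$. Up to a fixed constant factor, it
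satisfies the hypotheses of Corollary \ref{AtomCor} with $\rho=\rho_k$.

Let $1\le q<2$ and split $\Omega$ at the distance $r=2^{-k/2}d$ from $x$.
H\"older's inequality and Corollary \ref{AtomCor} give
$$
\|\nabla w_k\|_{L^q(\Omega)}\le Cr^{2/q-1}+C(\rho_k/r)^\gamma
\le C2^{-\epsilon k}
$$
with $\epsilon=\min(1/q-1/2,\gamma/2)>0$. In view of (\ref{Global}), $g_n$
converges in $W^{1,q}(\Omega)$ for each $q<2$, uniformly in $x$. The limit
$g$ has zero trace on $D$, and we define $G^{\alpha\beta}(x,\cdot)=g^\beta$.

{\em The main estimate.} By (\ref{TwoSided}), for every $r>0$,
\begin{equation}\label{Annulus}
\sum_{k\ge0}\|\nabla w_k\|_{L^2(\Omega_{3r}(x)\setminus\Omega_r(x))}
\le C\sum_{k\ge0}\min(r/\rho_k,\rho_k/r)^\gamma\le C.
\end{equation}
So $g$ and all the $g_n$ have energy at most $C$ on each of these annuli.
This proves (\ref{Grad}). Let $\omega(t)=\min(1,t^\gamma)$, with
$\omega(\infty)=1$. We claim that
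\begin{equation}\label{GradL1}
\frac1r\int_{\Omega_r(y)}|\nabla g|\le C\omega(r/|x-y|),
\qquad y\in\bar\Omega,\quad r>0 .
\end{equation}
Put $R=|x-y|/2$. If $r\le R$ and $\rho_n\le R$, then $g_n$ solves
$L^*g_n=0$ in $\Omega_R(y)$, which is contained in
$\Omega_{3R}(x)\setminus\Omega_R(x)$. Thus (\ref{Decay}) and
(\ref{Annulus}) give $\|\nabla g_n\|_{L^2(\Omega_r(y))}\le C(r/R)^\gamma$.
We apply the Cauchy-Schwarz inequality and let $n\to\infty$ to obtain
(\ref{GradL1}). If $r>R$, then $\Omega_r(y)\subset\Omega_{3r}(x)$. We divide
the latter set into annuli of inner radius $3^{-j}r$, $j\ge0$, and
(\ref{Annulus}) bounds the integral of $|\nabla g|$ by
$C\sum_j3^{-j}r\le Cr$. This proves the claim. Combining it with
(\ref{Poincare}), we arrive at
\begin{equation}\label{Master}
\average_{\Omega_r(y)}|g-\bar g_{y,r}|\le C\omega(r/|x-y|),
\qquad y\in\bar\Omega,\quad0<r\le d .
\end{equation}
Since $\omega\le1$, this contains (\ref{BMO}).

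{\em The pointwise bounds.} Suppose that $r/2\le s\le r\le d$ and
$\Omega_s(z)\subset\Omega_r(y)$. Averaging the triangle inequality over
$\Omega_s(z)$ and using (\ref{Volume}) and (\ref{Master}), we find
\begin{equation}\label{Compare}
|\bar g_{z,s}-\bar g_{y,r}|\le C\omega(r/|x-z|)+C\omega(r/|x-y|).
\end{equation}
Take $z=y\ne x$ and sum over dyadic radii. It follows that $\bar g_{y,s}$
has a limit as $s\to0$. By the Lebesgue differentiation theorem, we may
take this limit as the definition of $g(y)$. Moreover, with $t=r/|x-y|$,
\begin{equation}\label{Point}
|g(y)-\bar g_{y,r}|\le C\sum_{j\ge0}\omega(2^{-j}t)
\le C\min(t^\gamma,\,1+\log^+t).
\end{equation}
If $y\in\bar D$, then $g(y)=0$. Otherwise choose $r=\dist(y,D)$, for which
$\bar g_{y,r}=0$. Then (\ref{Point}) gives both (\ref{Log}) and
(\ref{Boundary}). For (\ref{Holder}), let $s=|y-z|$ and $r=2s$, and note
that $|x-z|\ge|x-y|/2$. By (\ref{Point}) and (\ref{Compare}), each of
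$|g(y)-\bar g_{y,r}|$, $|\bar g_{y,r}-\bar g_{z,s}|$, and
$|\bar g_{z,s}-g(z)|$ is at most $C(s/|x-y|)^\gamma$. In particular, $g$ is
continuous on $\bar\Omega\setminus\{x\}$, and so its trace is given by its
boundary values.

{\em The representation formula.} Let $u$ solve (\ref{WMP}). Computing
$A(u,g_n)$ from (\ref{Approx}) and from (\ref{WMP}) gives
$$
\int_\Omega h_{x,n}\,u^\alpha\,dy
=\int_\Omega g_n\cdot f\,dy-\int_Ng_n\cdot f_N\,d\sigma .
$$
The Sobolev and trace embeddings, with $q$ close to $2$, show that
$g_n\to g$ in $L^{p'}(\Omega)$ and $L^{p'}(\partial\Omega)$, uniformly in
$x$, where $p'=p/(p-1)$. So the right side converges uniformly on
$\bar\Omega$ to the right side of (\ref{Rep}). The left side is continuous
in $x$ and tends to $u^\alpha(x)$ at each Lebesgue point of $u$. Hence $u$
has a continuous representative, and (\ref{Rep}) holds at every point. In
particular, $G$ is a Green function.

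{\em Symmetry.} Fix $y$ and $\beta$, and carry out the construction for
$L^*$. The approximations $\tilde g_n$ to the row $\tilde
G^{\beta\cdot}(y,\cdot)$ satisfy $A(\tilde
g_n,\phi)=-\int_\Omega h_{y,n}\phi^\beta$. That is, they solve (\ref{WMP})
with $f=h_{y,n}e_\beta$ and $f_N=0$. They are therefore continuous, and
$$
\tilde g_n^\alpha(x)=\int_\Omega G^{\alpha\beta}(x,z)\,h_{y,n}(z)\,dz .
$$
By (\ref{Holder}), the integral tends to $G^{\alpha\beta}(x,y)$ locally
uniformly for $x\in\bar\Omega\setminus\{y\}$. So $G^{\alpha\beta}(\cdot,y)$
is continuous on that set. On the other hand, $\tilde g_n^\alpha$ tends in
$L^1(\Omega)$ to $\tilde G^{\beta\alpha}(y,\cdot)$, which is continuous on
the same set. The two limits agree at every $x\ne y$, and this is
(\ref{Symmetry}).
\end{proof}

\end{document}
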